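\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fps}[1]{[\![#1]\!]}

\begin{document}

\title[Quantization of contact manifolds]{Quantization of contact manifolds,\\ one constraint at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D55; Secondary 53D10}
\keywords{Contact manifolds, deformation quantization, quantum reduction, Dirac bracket}

\begin{abstract}
We give a short self-contained proof of the theorem of Elfimov and Sharapov that every contact manifold admits a deformation quantization. Starting from the Moyal product, we impose finitely many constraints one after another. Each step inverts a triangular linear operator, so no flat connection or cohomological argument is needed.
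\end{abstract}

\maketitle

\section{Introduction}

In \cite{ES}, B.~Elfimov and A.~Sharapov defined deformation quantization for contact manifolds and proved that it always exists. A quantization consists of a deformation $\Delta$ of the Reeb vector field and a product $\ast$ that makes $\ker\Delta$ an associative algebra. They obtain such a pair, with a unit, from every formal series $\Omega$ of closed two-forms that starts with the differential of the contact form. This paper proves the result in the same generality by a more elementary argument.

The original proof, like its Wick version \cite{ES2}, follows Fedosov \cite{Fedosov}. It constructs a contact connection, computes the cohomology of a differential on forms with values in the Weyl bundle, and solves a nonlinear equation for an abelian connection. The equations for the connection and for its flat sections are both overdetermined, and each needs its own consistency argument. A second route is to quantize the symplectization and reduce by one constraint, as in \cite{Gloessner, BHW}. It rests on the existence theorem for symplectic manifolds \cite{DWL, Fedosov}, where the same kind of work has to be done.

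Our proof uses no existence theorem for star products and contains no overdetermined system. In the magnetic cotangent bundle of a contact manifold $M$, the momenta along the contact distribution are second-class constraints. They are labelled by a vector bundle, which is in general nontrivial. We add an auxiliary symplectic bundle that makes it trivial. The constraints then become global coordinates and can be removed one conjugate pair at a time. Each removal is a reduction by a single constraint, for which there is no compatibility condition to check. The momentum along the Reeb field is left at the end, and reduction by it gives $(\ast,\Delta)$.

Several ingredients are known. Grigoriev and Lyakhovich \cite{GL} realized a symplectic manifold as a second-class surface in its magnetic cotangent bundle. The extension of this space by a symplectic vector bundle, a case of Sternberg's minimal coupling \cite{Sternberg}, is used in \cite{GL, BGL}. Those papers convert all the constraints to first class at once, and so arrive at Fedosov's equations. Star products on magnetic cotangent bundles were constructed in \cite{BNPW}. Our Lemmas \ref{one} and \ref{pair} are formal versions of Gl\"o\ss ner's reduction in codimension one \cite{Gloessner}. In classical geometry, removing conjugate pairs in succession is familiar from Dirac brackets \cite{Dirac} and from Weinstein's splitting theorem \cite{Weinstein}. What appears to be new is the idea of trivializing the constraints, so that repeated reduction in codimension one gives a complete existence proof.

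In \cite{ES} the existence theorem is deduced from Theorems 3.3 and 4.4, which describe the abelian connection and its flat sections (we use the arXiv numbering). We bypass that connection, and we do not assert that our operators coincide with the ones built from it. Nor do we discuss the invariants of \cite[Sec.~5]{ES}.

Sec.~2 fixes notation and trivializes the constraints. Sec.~3 constructs the ambient star product and describes the reduction step. The existence theorem is stated and proved in Sec.~4. The last section, which the proof does not use, shows how the quantization depends on $\Omega$.

\section{Contact manifolds and symplectic frames}\label{S2}

Let $(M,\lambda)$ be a contact manifold, not necessarily compact, and put $\omega=d\lambda$. The Reeb field $\xi$ is determined by $i_\xi\omega=0$ and $\lambda(\xi)=1$. We have $TM=\mathbb{R}\xi\oplus H$, where $H=\ker\lambda$ is a symplectic vector bundle with the form $\omega$.

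A basis $u_i,v_i$ of a symplectic vector space is \emph{symplectic} if $u_i$ pairs with $v_j$ to give $\delta_{ij}$, while the $u$'s and the $v$'s span isotropic subspaces. The \emph{inverse bivector} $\sum v_i\wedge u_i$ is the same for all such bases. Let $\pi$ be the inverse bivector of $H$. For $\lambda=dt+p\,dq$ this gives $\pi=(\partial_q-p\,\partial_t)\wedge\partial_p$, as in \cite{ES}.

\begin{lemma}\label{frame}
There is a symplectic vector bundle $(E,\omega_E)$ over $M$ such that $H\oplus E$ has a global symplectic frame $u_1,v_1,\dots,u_n,v_n$.
\end{lemma}

\begin{proof}
Embedding $M$ in a Euclidean space, we find a bundle $K$ with $H\oplus K$ trivial. Put $E=\bar H\oplus(K\oplus K^*)$, where $\bar H=(H,-\omega)$ and $K\oplus K^*$ has its standard symplectic form. Then
$$
\{(h,h)\}\oplus K\qquad\text{and}\qquad\{(h,-h)\}\oplus K^*
$$
are complementary Lagrangian subbundles of $H\oplus E$. The first is trivial. Take a frame $u_i$ of it and the dual frame $v_i$ of the second.
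\end{proof}

Write $s_0,\dots,s_{2n}$ for the frame $\xi,u_1,v_1,\dots,u_n,v_n$ of $TM\oplus E$, and equip this bundle with the form $\varpi=\omega\oplus\omega_E$. A section $s=X+e$ acts on functions through its tangent component: $sf=Xf$. The inverse bivector of $H\oplus E$ is the sum of those of $H$ and $E$, so
\begin{equation}\label{pi}
\pi(df,dg)=\sum_{i=1}^n\big(v_if\cdot u_ig-u_if\cdot v_ig\big)\,.
\end{equation}

Using a partition of unity, choose a connection $\nabla$ on $E$ that preserves $\omega_E$. The fibrewise Poisson bracket with $\{e,e'\}=\omega_E(e,e')$ identifies $S^2E$ with $\mathfrak{sp}(E)$. We therefore regard the curvature $R(X,Y)$ as a section of $S^2E$. Finally, fix an arbitrary series of closed two-forms
\begin{equation}\label{Omega}
\Omega=\omega+\nu\Omega_1+\nu^2\Omega_2+\cdots\,.
\end{equation}

\section{The ambient star product and its reduction}\label{S3}

We work with spaces $A=C^\infty(M)\fps{z,\nu}$, where $z$ is a finite list of formal variables, and with their finite direct sums. All maps are linear or bilinear over $\mathbb{R}\fps{\nu}$. A map is \emph{differential} if each Taylor coefficient of its value is obtained by applying (bi)differential operators on $M$ to finitely many Taylor coefficients of its arguments. Sums and compositions of such maps are again differential.

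\begin{lemma}\label{inv}
If $T=T_0+\nu T'$ is a differential linear map and its classical part $T_0$ has a differential inverse, then so does $T$.
\end{lemma}

\begin{proof}
The inverse is $\sum_{k\ge0}(-\nu T_0^{-1}T')^kT_0^{-1}$.
\end{proof}

A \emph{star product} on $A$ is an associative differential product with unit $1$ such that
\begin{equation}\label{star}
a\star b=ab+\frac\nu2\{a,b\}+O(\nu^2)
\end{equation}
for a skew-symmetric bracket. As the leading term of a commutator, the bracket obeys the Leibniz rule.

\begin{proposition}\label{ambient}
There is a star product on $C^\infty(M)\fps{z_0,\dots,z_{2n},\nu}$ whose bracket at $z=0$ is given by
\begin{equation}\label{origin}
\{f,g\}=0\,,\qquad\{z_\mu,f\}=s_\mu f\,,\qquad\{z_\mu,z_{\mu'}\}=\varpi(s_\mu,s_{\mu'})
\end{equation}
for all $f,g\in C^\infty(M)$.
\end{proposition}

\begin{proof}
We write the Moyal product in each chart in terms of the frame $s_\mu$ and check that the result does not depend on the chart.

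\emph{The local algebra.} Let $U$ be a coordinate ball with coordinates $x^i$. Choose on $U$ a symplectic frame $e_\alpha$ of $E$ and a primitive $\theta=\theta^0+O(\nu)$ of $\Omega$. Introduce variables $\eta_i$, $y_\alpha$ and the constant Poisson bracket $\Pi$ whose nonzero entries are
$$
\Pi(\eta_i,x^j)=\delta_i^j\,,\qquad \Pi(y_\alpha,y_\beta)=\omega_E(e_\alpha,e_\beta)\,.
$$
Let $W=C^\infty(U)\fps{\eta+\theta^0,y,\nu}$ be the space of Taylor series along the submanifold $\eta=-\theta^0(x)$, $y=0$. It carries the associative Moyal product and its symmetrization,
$$
a\circ b=\sum_{k\ge0}\frac{\nu^k}{2^kk!}\,\Pi^k(a,b)\,,\qquad
a\bullet b=\frac12(a\circ b+b\circ a)=ab+O(\nu^2)\,.
$$
Here $\Pi^k$ is the $k$-th power of the bidifferential operator $\Pi$. It is symmetric for even $k$ and skew for odd $k$.

Identify $e_\alpha$ with $y_\alpha$ and write $\nabla_i=\partial_i+\Pi(\Gamma_i,\cdot\,)$ with $\Gamma_i$ quadratic in $y$. To a section $s=X+e$ assign the element $\hat s=\hat X+\hat e$ of $W$, where
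$$
\hat X=X^i(\eta_i+\theta_i+\Gamma_i)\,,\qquad\hat e=e^\alpha y_\alpha\,.
$$
Give $\eta$ weight $2$ and $y$ weight $1$. Then $\hat s$ has weight at most $2$, while $\Pi^k$ lowers the total weight by $2k$. It follows that
\begin{equation}\label{rel1}
f\circ g=fg\,,\qquad f\bullet\hat s=\widehat{fs}\,,\qquad\hat e\bullet\hat e'=\hat e\,\hat e'\,,
\end{equation}
and that the $\circ$-commutators of the elements $f$ and $\hat s$ are exactly $\nu\Pi$. Since $R_{ij}=\partial_i\Gamma_j-\partial_j\Gamma_i+\Pi(\Gamma_i,\Gamma_j)$, these commutators are
\begin{equation}\label{rel2}
\begin{gathered}
{}[\hat s,f]=\nu\,sf\,,\qquad[\hat e,\hat e']=\nu\,\omega_E(e,e')\,,\qquad[\hat X,\hat e]=\nu\,\widehat{\nabla_Xe}\,,\\
[\hat X,\hat Y]=\nu\Big(\widehat{[X,Y]}+\Omega(X,Y)+R(X,Y)\Big)\,.
\end{gathered}
\end{equation}

\emph{Change of variables.} Define $\sigma:C^\infty(U)\fps{z,\nu}\to W$ by
$$
\sigma(fz_{\mu_1}\cdots z_{\mu_k})=\big(\cdots(f\bullet\hat s_{\mu_1})\bullet\cdots\big)\bullet\hat s_{\mu_k}\,,\qquad\mu_1\le\dots\le\mu_k\,.
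$$
Each $\hat s$ has zero constant term in $W$, and each power of $\nu$ brings at most two derivatives. So the coefficient of $\nu^j$ on the right has order at least $k-2j$ in $(\eta+\theta^0,y)$. Hence $\sigma$ is well defined and differential.

Modulo $\nu^2$, the map $\sigma$ is the substitution $z_\mu\mapsto\hat s_\mu$, and thus preserves the commutative product. Modulo $\nu$, this substitution has an invertible linear part, because the $s_\mu$ form a frame. It is therefore an invertible formal change of variables, and $\sigma$ has a differential inverse by Lemma \ref{inv}. Consequently
$$
a\star b=\sigma^{-1}(\sigma a\circ\sigma b)
$$
is a star product over $U$. Eq.~(\ref{origin}) follows from (\ref{rel2}), since all the terms $\hat s$ and $R(X,Y)$ vanish at $z=\nu=0$.

\emph{Independence of the chart.} Work on the overlap of two charts. Call the elements $\hat s_\mu$ and the series $f(x,\nu)$ \emph{letters}, and call their $\circ$-products \emph{words}. By (\ref{rel1}), every $\hat s$ is a finite sum of words. So is $R(X,Y)$, being a finite sum of products $\hat e\,\hat e'$. Thus (\ref{rel2}) expresses the commutator of two letters as $\nu$ times a finite sum of words, by the same formula in both charts.

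For a word $w$, let $\bar w$ be the commutative product of its letters, with $z_\mu$ in place of $\hat s_\mu$. Then $\sigma(\bar w)$ is an average of rearrangements of $w$. Commuting letters, we get $w=\sigma(\bar w)+\nu w_1$, where $w_1$ is the same sum of words in both charts. Repeating this with $w_1$, and so on, gives
$$
\sigma^{-1}(w)=\bar w+\nu\bar w_1+\nu^2\bar w_2+\cdots\,,
$$
which does not depend on the chart. For monomials $a$ and $b$, the product $\sigma a\circ\sigma b$ is a sum of words. So the two star products agree on monomials and, being differential, on all series. The number of coefficients and derivatives entering any given coefficient of $a\star b$ is bounded independently of $U$. The local products therefore form a star product over $M$.
\end{proof}

The next two lemmas apply to any star product on $A=C^\infty(M)\fps{z,\nu}$. Let $q$ be one of the variables $z$, and let $A_q\subset A$ consist of the series that do not contain $q$.

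\begin{lemma}\label{one}
There are differential operations
$$
a\ast b=ab+\frac\nu2\{a,b\}\big|_{q=0}+O(\nu^2)\,,\qquad\Delta a=\{q,a\}\big|_{q=0}+O(\nu)
$$
on $A_q$ such that $1$ is a unit for $\ast$, $\Delta1=0$, and
\begin{equation}\label{module}
\Delta c=0\quad\Longrightarrow\quad(a\ast b)\ast c=a\ast(b\ast c)\,,\qquad\Delta(b\ast c)=(\Delta b)\ast c
\end{equation}
for all $a,b,c\in A_q$. In particular, $\ker\Delta$ is a unital associative algebra.
\end{lemma}

\begin{proof}
Consider the map $A_q\oplus A\to A$, $(a,b)\mapsto a+b\star q$. Its classical part is $(a,b)\mapsto a+bq$, so Lemma \ref{inv} applies. Hence $A=A_q\oplus J$ for the left ideal $J=A\star q$. The projection $\rho:A\to A_q$ is differential, and modulo $\nu$ it sets $q=0$. Define
$$
a\ast b=\rho(a\star b)\,,\qquad\Delta a=\nu^{-1}\rho(q\star a-a\star q)=\nu^{-1}\rho(q\star a)\,.
$$
As $\rho$ is the identity on $A_q$, the expansions follow from (\ref{star}), and the claims about $1$ are clear.

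Since $J$ is a left ideal, $\rho(w'\star\rho w)=\rho(w'\star w)$ for all $w,w'\in A$. If $\Delta c=0$, then $q\star c\in J$. Hence $J\star c\subset J$, and also $\rho(\rho w\star c)=\rho(w\star c)$. Both sides of the first identity in (\ref{module}) thus equal $\rho(a\star b\star c)$, and both sides of the second equal $\nu^{-1}\rho(q\star b\star c)$.
\end{proof}

Let $p$ be a second variable, and let $A_{qp}$ consist of the series that contain neither $q$ nor $p$.

\begin{lemma}\label{pair}
If $\{q,p\}=1$ at $z=0$, then $A_{qp}$ carries a star product with the Dirac bracket
\begin{equation}\label{dirac}
\{a,b\}'=\left(\{a,b\}+\frac{\{p,a\}\{q,b\}-\{q,a\}\{p,b\}}{\{q,p\}}\right)\bigg|_{q=p=0}\,.
\end{equation}
\end{lemma}

\begin{proof}
Take $\ast$ and $\Delta$ from Lemma \ref{one} and consider
$$
T:A_q\to A_{qp}\oplus A_q\,,\qquad Ta=\big(a|_{p=0},\,\Delta a\big)\,.
$$
Write $a=\sum a_kp^k$. By the Leibniz rule, the coefficient of $p^k$ in $\{q,a\}|_{q=0}$ is
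$$
(k+1)\,\{q,p\}\big|_{q=p=0}\;a_{k+1}+(\text{a differential expression in }a_0,\dots,a_k)\,.
$$
The series $\{q,p\}$ is invertible, so the classical part of $T$ is inverted by finding $a_1,a_2,\dots$ in turn. By Lemma \ref{inv}, $T$ has a differential inverse.

Thus $Qa=T^{-1}(a,0)$ is a differential bijection $A_{qp}\to\ker\Delta$ with $Q1=1$, and its inverse sets $p=0$. It transports the unital associative product of $\ker\Delta$ to
$$
a\star'b=(Qa\ast Qb)\big|_{p=0}=ab+\frac\nu2\{Qa,Qb\}\big|_{q=p=0}+O(\nu^2)\,.
$$
The first step of the recursion gives
$$
Qa\equiv a-p\left(\frac{\{q,a\}}{\{q,p\}}\right)\bigg|_{q=p=0}\pmod{p^2,\ \nu}\,,
$$
and substituting this yields (\ref{dirac}).
\end{proof}

\section{Existence of deformation quantization}\label{S4}

\begin{definition}[{\cite[Definition 4.1]{ES}}]
A \emph{deformation quantization} of $(M,\lambda)$ consists of two operations on $C^\infty(M)\fps{\nu}$,
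$$
a\ast b=ab+\frac\nu2\pi(da,db)+\sum_{k\ge2}\nu^kC_k(a,b)\,,\qquad\Delta=\xi+\sum_{k\ge1}\nu^k\Delta_k\,,
$$
with bidifferential $C_k$ and differential $\Delta_k$, such that $\ker\Delta$ is closed under $\ast$ and $\ast$ is associative on it.
\end{definition}

\begin{theorem}\label{main}
Every contact manifold admits a deformation quantization. More precisely, once the frame and the connection of Sec.~\ref{S2} are chosen, each series \textup{(\ref{Omega})} determines a deformation quantization $(\ast,\Delta)$ with unit $1\in\ker\Delta$. It satisfies \textup{(\ref{module})} on every open subset of $M$.
\end{theorem}

\begin{proof}
Start from Proposition \ref{ambient}. Denote the variables that correspond to $\xi,u_i,v_i$ by $\tau,q_i,p_i$. By (\ref{origin}), at $z=0$ we have
\begin{equation}\label{keep}
\{q_i,p_j\}=\delta_{ij}\,,\qquad\{q_i,f\}=u_if\,,\qquad\{p_i,f\}=v_if\,,\qquad\{\tau,f\}=\xi f\,,
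\end{equation}
and all other brackets between two variables vanish there.

Apply Lemma \ref{pair} to $(q_1,p_1)$, then to $(q_2,p_2)$, and so on. At the $i$-th step, each surviving variable has zero bracket with $q_i$ and $p_i$ at $z=0$. By (\ref{dirac}), its brackets at $z=0$ do not change. So (\ref{keep}) persists for the surviving variables, and the next step can be made. The same formula shows that the value of $\{f,g\}$ at $z=0$ increases by $v_if\cdot u_ig-u_if\cdot v_ig$.

After $n$ steps we have a star product on $C^\infty(M)\fps{\tau,\nu}$. By (\ref{pi}), it satisfies
$$
\{f,g\}\big|_{\tau=0}=\pi(df,dg)\,,\qquad\{\tau,f\}\big|_{\tau=0}=\xi f\,.
$$
Lemma \ref{one} with $q=\tau$ now gives the required pair $(\ast,\Delta)$. All maps used are differential, so the construction commutes with restriction to open subsets.
\end{proof}

\begin{remark}
Property (\ref{module}) is stronger than the definition requires, as only the last argument has to lie in $\ker\Delta$. It makes the whole of $C^\infty(M)\fps{\nu}$ a right module over $\ker\Delta$, and $\Delta$ a module map.
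\end{remark}

\section{Dependence on the two-form}\label{S5}

We now check that different series $\Omega$ give different pairs $(\ast,\Delta)$. For a function $f$, let $V_f$ be the section of $H$ with $\omega(Y,V_f)=Yf$ for all $Y\in H$. In terms of the frame, $V_f=\sum\big((u_if)v_i-(v_if)u_i\big)$, and so $V_fg=\pi(dg,df)$.

\begin{proposition}\label{var}
Suppose that $\Omega$ is changed by $\nu^k\beta+O(\nu^{k+1})$, where $k\ge1$. Then $\Delta f$ and $f\ast g-g\ast f$ change, respectively, by
$$
\nu^k\beta(V_f,\xi)+O(\nu^{k+1})\qquad\text{and}\qquad\nu^{k+1}\beta(V_f,V_g)+O(\nu^{k+2})\,.
$$
\end{proposition}

\begin{proof}
Say that a star product has \emph{variation} $B$ if it is unchanged modulo $\nu^{k+1}$ and its commutator changes by $\nu^{k+1}B+O(\nu^{k+2})$. Comparing the Leibniz rules for the old and new commutators shows that $B$ is a derivation in each argument. To leading order, relations (\ref{rel2}) change only by the term $\nu^{k+1}\beta(X,Y)$. So the ambient product has a variation with $B(f,\cdot\,)=0$ and $B(z_\mu,z_{\mu'})=\beta(s_\mu,s_{\mu'})$, where $\beta$ is evaluated on tangent components.

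In Lemma \ref{one}, $\rho$ and $\ast$ are unchanged modulo $\nu^{k+1}$. To leading order, $\Delta$ then changes by $\nu^kB(q,\cdot\,)|_{q=0}$ and the $\ast$-commutator by $\nu^{k+1}B|_{q=0}$. In Lemma \ref{pair}, the change of $Qa$ is divisible by $\nu^kp$. The equation $\Delta Qa=0$ shows that its coefficient of $\nu^kp$ is $-B(q,Qa)/\{q,p\}$, taken at $q=p=\nu=0$. Substituting this into $(Qa\ast Qb)|_{p=0}$, we find that $\star'$ has the variation
$$
B'(a,b)=B(\tilde a,\tilde b)\big|_{q=p=0}\,,\qquad\tilde a=a+\frac{q\{p,a\}-p\{q,a\}}{\{q,p\}}\,.
$$
Values at $z=0$ depend only on the arguments modulo terms quadratic in $z$. Modulo such terms, by (\ref{keep}), each map $a\mapsto\tilde a$ fixes the surviving variables, and the $n$ maps together send $f$ to $f+\sum(q_i\,v_if-p_i\,u_if)$. The added linear function corresponds to the section $-V_f$. Hence the final variation at $\tau=0$ equals $\beta(V_f,V_g)$ on $(f,g)$ and $\beta(V_f,\xi)$ on $(\tau,f)$. The last application of Lemma \ref{one} gives the claim.
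\end{proof}

Since $\xi$ and the fields $V_f$ span $TM$, the pair $(\ast,\Delta)$ changes whenever $\beta\neq0$.

\begin{remark}
Even an exact change of $\Omega$ can matter. On the standard contact sphere $S^3$, whose Reeb orbits are the Hopf circles, take $\xi$-invariant functions $h$ and $f$ with $\pi(dh,df)\not\equiv0$. Adding $\nu\,d(h\lambda)$ to $\Omega$ adds $\pi(dh,df)$ to $\Delta_1f$. This nonzero function is constant on the circles, so it is not in the image of $\xi$. Thus $f$ cannot be the leading term of an element of $\ker\Delta$ for both series.

The same happens in the construction of \cite{ES}. With a Reeb-invariant connection and $\Omega=\omega$ one has $\Delta=\xi$ there. For $\Omega=\omega+\nu\,d(h\lambda)$, the expansion of $r$ after their Theorem 3.3 makes $\Delta_1f$ a nonzero multiple of $\pi(dh,df)$. So $f$ is the leading term of a flat section in the first case only. The conjugations of \cite[Theorem 3.4]{ES} preserve leading terms, and therefore equality of de Rham classes is not sufficient in that statement. For this reason Theorem \ref{main} is stated for the form $\Omega$ rather than for its class.
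\end{remark}

\end{document}
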